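\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}

\title{Robustness of Strong Stability of Semigroups\\ under Perturbations of Arbitrary Rank}
\author{Claude}
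\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded perturbations $A+BC$ of the generator of a strongly stable semigroup on a Hilbert space. We give a resolvent condition under which the perturbed semigroup stays close to the original one in operator norm, uniformly in time, and is strongly stable. The rank of the perturbation, the spectrum of $A$ on the imaginary axis, and the growth of the resolvent are all unrestricted. The condition is within a logarithmic factor of a necessary one. As a consequence, Paunonen's graph norm theorem holds for perturbations of any rank and, if the resolvent grows with exponent $\alpha>1$, for any imaginary spectrum. For $\alpha=1$ we determine exactly which imaginary spectra can be allowed. We also remove the rank restriction from the corresponding theorem on polynomial stability.
\end{abstract}

\section{Introduction}

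A strongly continuous semigroup $T_A(t)$ with generator $A$ on a Hilbert space $X$ is \emph{strongly stable} if $T_A(t)x\to0$ as $t\to\infty$ for every $x\in X$. Unless the stability is exponential, it is lost when $A$ is replaced by $A+\eps I$, however small $\eps>0$ is. A robustness theorem must therefore measure perturbations in a way adapted to $A$.

Paunonen found such a measure, first for polynomially stable semigroups~\cite{Pau12} and then for generators with spectrum on $i\R$~\cite{Pau14}. In the main theorem of~\cite{Pau14} the set $\sigma(A)\cap i\R=\{i\omega_k\}$ is finite, and $\norm{R(i\omega,A)}$ is $O(\abs{\omega-\omega_k}^{-\alpha})$ near $\omega_k$ and bounded elsewhere. A finite rank perturbation $BC$ then preserves strong stability if $B$, $C$, $(i\omega_k-A)^{-\beta}B$ and $(-i\omega_k-A^*)^{-\gamma}C^*$ have small norms, where $\beta+\gamma=\alpha$.

Later work treated discrete semigroups~\cite{PauDisc} and allowed additional polynomial growth of the resolvent at infinity~\cite{Pau15}. Finite rank has been relaxed to a Hilbert--Schmidt condition on the weighted operators; see~\cite[Sec.~2]{BaiPau} for the statement for polynomial stability. Without such a condition, polynomial stability is known to persist when both $\beta$ and $\gamma$ are at least $\alpha$, and for triangular operator matrices when the inequality between the exponents is strict~\cite[Sec.~3]{PauMat}. A different line of work assumes infinite-time admissibility of the perturbation~\cite{CasPia,Adl}. We do not assume admissibility.

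As is pointed out at the end of~\cite{Pau14}, the obstacle to allowing infinite rank or infinitely many spectral points is the uniform boundedness of the perturbed semigroup. In this paper we remove both restrictions, with no loss in the exponents. The following is a special case of our results.

\begin{theorem}\label{thm:intro}
Let $T_A(t)$ be strongly stable and write $\sigma(A)\cap i\R=iE$. Assume that for some $\alpha>1$ and $M_A>0$
\[
\norm{R(i\omega,A)}\le M_A\max\{1,\dist(\omega,E)^{-\alpha}\},\qquad \omega\in\R\setminus E,
\]
and let $\beta,\gamma\ge0$ satisfy $\beta+\gamma=\alpha$. There is $\delta>0$ such that $T_{A+BC}(t)$ is strongly stable whenever $Y$ is a Hilbert space, $B\in\Lin(Y,X)$, $C\in\Lin(X,Y)$, and the operators
\[
B,\qquad C,\qquad (is-A)^{-\beta}B,\qquad (-is-A^*)^{-\gamma}C^*\qquad(s\in E)
\]
are everywhere defined and have norms at most $\delta$.
\end{theorem}

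The set $E$ may be uncountable and may have positive measure. For $\alpha=1$ we show that the statement holds for all $A$ with a given set $E$ if and only if the number of points of $E$ in intervals of unit length is bounded. In particular it holds for finite $E$, so the theorem of~\cite{Pau14} is valid for arbitrary rank for every $\alpha\ge1$.

Theorem~\ref{thm:intro} follows from our main result, Theorem~\ref{thm:main}, which makes no assumption on the spectrum of $A$ or on the growth of its resolvent. Its conclusion is also stronger: $\sup_{t\ge0}\norm{T_{A+BC}(t)-T_A(t)}$ is small. Strong stability follows directly from this. We thus avoid the Arendt--Batty--Lyubich--V\~u Theorem, which would require $E$ to be countable.

From~\cite{Pau12,Pau14} we take the plan of combining the Sherman--Morrison--Woodbury formula with the boundedness criterion of Gomilko~\cite{Gom} and Shi and Feng~\cite{ShiFen}, as well as the use of the moment inequality. Those papers integrate $\norm{R(\lambda,A)B}^2\norm{CR(\lambda,A)}^2$ over vertical lines, and this is where the rank enters. Our new step is to split $CR(\lambda,A)x$ into dyadic pieces of Littlewood--Paley type, down to a scale that depends on $\im\lambda$. On short intervals each piece is a rapidly convergent power series. The perturbed resolvent then has to be integrated only on fixed vectors, and the resulting terms can be absorbed.

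Section~\ref{sec:main} contains the statements. The main theorem is proved in Sections~\ref{sec:spec} and~\ref{sec:stab}, the results on graph norms in Section~\ref{sec:graph}, and their optimality in Section~\ref{sec:opt}. Section~\ref{sec:ex} treats a multiplication semigroup with superpolynomial resolvent growth, and Section~\ref{sec:concl} concludes the paper. We first give a simple application.

\begin{example}
On $\ell^2$ let $Ae_k=(i/k-1/k^2)e_k$, $k\ge1$. The semigroup is strongly stable, $E=\{0\}$, and $\norm{R(i\omega,A)}\le4\max\{1,\omega^{-2}\}$. Let $D=\diag(1/k)$, so that $\norm{A^{-1}D}\le1$ and $\norm{(A^*)^{-1}D}\le1$. Theorem~\ref{thm:intro} with $\beta=\gamma=1$ shows that $A+D\Delta D$ generates a strongly stable semigroup for every $\Delta\in\Lin(\ell^2)$ of small norm. The operator $\Delta$ need not be compact.
\end{example}

Throughout, $X$ and $Y$ are complex Hilbert spaces, $B\in\Lin(Y,X)$ and $C\in\Lin(X,Y)$. We write $\Dom(\cdot)$ and $\ran(\cdot)$ for domain and range, $R(\lambda,A)=(\lambda-A)^{-1}$, and $\C^+=\{\re\lambda>0\}$. Fractional powers are those of sectorial operators~\cite[Ch.~3]{Haa}.

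\section{Main Results}\label{sec:main}

Let $T_A(t)$ be uniformly bounded. For $\omega\in\R$ put
\[
m_A(\omega)=\norm{R(i\omega,A)}^{-1}\ \text{ if } i\omega\in\rho(A),\qquad m_A(\omega)=0\ \text{ if } i\omega\in\sigma(A).
\]
Fix an integer $n\ge1$. We measure the perturbation by the functions
\[
b(\lambda)=(\re\lambda)^n\norm{R(\lambda,A)^nB},\qquad
c(\lambda)=(\re\lambda)^n\norm{CR(\lambda,A)^n},\qquad
p(\lambda)=b(\lambda)c(\lambda)
\]
on $\C^+$. A \emph{Dini function} is a nondecreasing function $\varphi:(0,\infty)\to[0,\infty)$ with
\[
\int_0^\infty\frac{\varphi(r)}{r^2}\,dr\le1 .
\]

\begin{theorem}\label{thm:main}
For all $M\ge1$ and $n\ge1$ there are $\delta_0,K_0>0$ with the following property. Suppose that $\norm{T_A(t)}\le M$ for $t\ge0$, and that
\begin{equation}\label{eq:cond}
p(r+i\omega)\le\delta\bigl(\varphi(r)+m_A(\omega)\bigr)\qquad\text{for all } r>0
\end{equation}
and all $\omega\in\R$, where $\varphi$ is a Dini function and $0<\delta\le\delta_0$. Then:
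\begin{itemize}
\item[\textup{(a)}] $\sup_{t\ge0}\norm{T_{A+BC}(t)-T_A(t)}\le K_0\delta$.
\item[\textup{(b)}] $T_{A+BC}(t)$ is strongly stable if and only if $T_A(t)$ is.
\item[\textup{(c)}] $\sigma(A+BC)\cap i\R=\sigma(A)\cap i\R$, and for $i\omega\in\rho(A)$
\[
\tfrac14\norm{R(i\omega,A)}\le\norm{R(i\omega,A+BC)}\le4\norm{R(i\omega,A)}.
\]
\end{itemize}
\end{theorem}

We next turn to graph norms. If $T_A(t)$ is strongly stable, then $is-A$ is injective for $s\in\R$, and it has dense range by the Mean Ergodic Theorem~\cite[Sec.~4.3]{ABHN}. Hence the imaginary spectrum is continuous spectrum, and the negative powers below are defined.

\begin{assumption}\label{ass}
The semigroup $T_A(t)$ is strongly stable, $\sigma(A)\cap i\R=iE$, and $d_E(\omega)=\dist(\omega,E)$, with $d_E=\infty$ if $E=\varnothing$. The numbers $\beta,\gamma,\beta_\infty,\gamma_\infty$ are nonnegative, $\alpha=\beta+\gamma\ge1$, and $\alpha_\infty=\beta_\infty+\gamma_\infty$.
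\begin{itemize}
\item[\textup{1.}] There is $M_A>0$ such that
\[
\norm{R(i\omega,A)}\le M_A\max\{d_E(\omega)^{-\alpha},(1+\abs\omega)^{\alpha_\infty}\},\qquad\omega\in\R\setminus E.
\]
\item[\textup{2.}] The operators in the following expressions are defined on all of $Y$, and
\begin{align*}
\norm B_A&:=\norm{(1-A)^{\beta_\infty}B}+\sup_{s\in E}\norm{(is-A)^{-\beta}B}<\infty,\\
\norm C_A&:=\norm{(1-A^*)^{\gamma_\infty}C^*}+\sup_{s\in E}\norm{(-is-A^*)^{-\gamma}C^*}<\infty.
\end{align*}
A supremum over the empty set is zero.
\end{itemize}
\end{assumption}

We write $\nu(E)=\sup_{a\in\R}\#(E\cap[a,a+1])$.

\begin{theorem}\label{thm:graph}
Let Assumption~\ref{ass} hold, and if $\alpha=1$ assume that $\nu(E)<\infty$. There are $\delta_A,K_A>0$, independent of $Y$, $B$ and $C$, such that if $\norm B_A\norm C_A\le\delta_A$, then $T_{A+BC}(t)$ is strongly stable,
\[
\sup_{t\ge0}\norm{T_{A+BC}(t)-T_A(t)}\le K_A\norm B_A\norm C_A,
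\]
and conclusion \textup{(c)} of Theorem~\ref{thm:main} holds.
\end{theorem}

Theorem~\ref{thm:intro} is the case $\alpha>1$, $\alpha_\infty=0$. The main theorem of~\cite{Pau14} follows from the case where $\alpha_\infty=0$, $E$ is finite and $\dim Y<\infty$.

A uniformly bounded semigroup is \emph{polynomially stable with exponent $a>0$} if $i\R\subset\rho(A)$ and $\norm{T_A(t)A^{-1}}=O(t^{-1/a})$. The case $E=\varnothing$ gives the following.

\begin{corollary}\label{cor:pol}
Let $T_A(t)$ be polynomially stable with exponent $a$, and let $\beta,\gamma\ge0$ satisfy $\beta+\gamma\ge a$. There is $\delta>0$ such that if $\ran(B)\subset\Dom((-A)^\beta)$, $\ran(C^*)\subset\Dom((-A^*)^\gamma)$ and $\norm{(-A)^\beta B}\norm{(-A^*)^\gamma C^*}\le\delta$, then $T_{A+BC}(t)$ is polynomially stable with exponent $a$.
\end{corollary}

Our last theorem shows how little room there is in these results.

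\begin{theorem}\label{thm:opt}
Let $n\ge1$.
\begin{itemize}
\item[\textup{(i)}] Suppose that for some $\eps>0$ the semigroup $T_{A+B\Delta C}(t)$ is uniformly bounded for each $\Delta\in\Lin(Y)$ with $\norm\Delta<\eps$. Then there is $K$ such that $p(r+i\omega)\le Kr$ for all $r>0$ and $\omega\in\R$.
\item[\textup{(ii)}] Let $\varphi$ be continuous and nondecreasing on $[0,\infty)$, with $\varphi(0)=0$, with $r^{-3/2}\varphi(r)$ nonincreasing, and with $\int_0^1\varphi(r)r^{-2}dr=\infty$. There are a strongly stable semigroup $T_A(t)$ and rank one operators $B$, $C$ such that $p(r+i\omega)\le K\varphi(r)$ on $\C^+$ for some $K$, but $A+\eps BC$ has a positive eigenvalue for every $\eps>0$.
\item[\textup{(iii)}] Let $E\subset\R$ be closed with $\nu(E)=\infty$. There are $A$, $B$, $C$ satisfying Assumption~\ref{ass} for this set $E$, with $\alpha=\gamma=1$ and $\beta=\alpha_\infty=0$, such that $T_{A+zBC}(t)$ is unbounded for every $z\ne0$.
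\end{itemize}
\end{theorem}

For a strongly stable $T_A(t)$, consider the property that $T_{A+B\Delta C}(t)$ is strongly stable for all small $\Delta$. By (i), the estimate $\sup_\omega p(r+i\omega)=O(r)$ as $r\to0$ is necessary for it. Since $p$ is bounded, Theorem~\ref{thm:main} shows that $\sup_\omega p(r+i\omega)=O(r\abs{\log r}^{-q})$ is sufficient if $q>1$. By (ii), it is not sufficient if $q=1$.

\section{Perturbation of the Spectrum}\label{sec:spec}

In this section we show that~\eqref{eq:cond} makes $CR(\lambda,A)B$ small on $\C^+$, which keeps the spectrum of $A+BC$ out of $\C^+$. Here and in Section~\ref{sec:stab} we assume only that $\norm{T_A(t)}\le M$. We write $R(\lambda)=R(\lambda,A)$, and $f\lesssim g$ means that $f\le Kg$ with $K$ depending only on $M$ and $n$.

The Hille--Yosida and Plancherel Theorems give, for $\xi>0$ and $k\geq 1$,
\begin{equation}\label{eq:basic}
\norm{R(\xi+i\omega)^k}\le\frac M{\xi^k},\qquad
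\int_\R\norm{R(\xi+i\omega)x}^2d\omega\le\frac{\pi M^2}{\xi}\norm x^2 .
\end{equation}
If $i\omega\in\rho(A)$, then $R(\xi+i\omega)=R(i\omega)(I-\xi R(\xi+i\omega))$. Hence for every $\omega\in\R$
\begin{equation}\label{eq:Rm}
(\xi+m_A(\omega))\norm{R(\xi+i\omega)}\le1+2M .
\end{equation}

\begin{lemma}\label{lem:comp}
If $\mu,\lambda\in\C^+$ and $\abs{\mu-\lambda}\le2\re\lambda$, then
\[
b(\mu)\lesssim b(\lambda),\qquad c(\mu)\lesssim c(\lambda),\qquad
\re\mu\,\norm{R(\mu)x}\lesssim\re\lambda\,\norm{R(\lambda)x}\quad(x\in X).
\]
\end{lemma}

\begin{proof}
By the resolvent identity, $(\re\mu)R(\mu)=V(\re\lambda)R(\lambda)$ with
\[
V=\frac{\re\mu}{\re\lambda}\bigl(I+(\lambda-\mu)R(\mu)\bigr).
\]
The operator $V$ commutes with $R(\lambda)$, and $\norm V\le3+2M$.
\end{proof}

For $r>0$ and $\re z>-r$ define
\[
Q_r(z)=r^nR(z+r)^n,\qquad F_r(z)=\sum_{k=1}^nr^{k-1}R(z+r)^k,\qquad G_r(z)=F_r(z)-F_{2r}(z).
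\]
Since $(z-A)R(z+r)=I-rR(z+r)$, a telescoping sum gives
\begin{equation}\label{eq:tele}
(z-A)F_r(z)=I-Q_r(z).
\end{equation}
In particular,
\begin{equation}\label{eq:split}
R(\lambda)=F_r(\lambda)+R(\lambda)Q_r(\lambda)=F_r(\lambda)+Q_r(\lambda)R(\lambda),\qquad\lambda\in\C^+.
\end{equation}
We have $\partial_rF_r(z)=-nr^{n-1}R(z+r)^{n+1}$, and $\norm{F_r(z)}\to0$ as $r\to\infty$. This yields the first of the following formulas. The second is the first with $2n$ in place of $n$.
\begin{align}
F_r(z)&=n\int_r^\infty R(z+s)Q_s(z)\,\frac{ds}s,\label{eq:F1}\\
F_r(z)+Q_r(z)F_r(z)&=2n\int_r^\infty Q_s(z)R(z+s)Q_s(z)\,\frac{ds}s .\label{eq:F2}
\end{align}

\begin{lemma}\label{lem:scale}
Let $\lambda\in\C^+$, $r>0$, $\abs{z-\lambda}\le r/2$ and $x\in X$. Then
\begin{gather}
\norm{Q_r(z)B}\lesssim b(\lambda+r),\qquad\norm{CQ_r(z)}\lesssim c(\lambda+r),\label{eq:Q}\\
\norm{CG_r(z)x}\lesssim c(\lambda+r)\norm{R(\lambda+r)x},\label{eq:G}\\
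c(\lambda+r)\norm{F_r(z)B}+\norm{CF_r(z)B}\lesssim\int_r^\infty\frac{p(\lambda+s)}{s^2}\,ds.\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
Let $s\ge r$. Then $\re(z+s)\ge\re(\lambda+s)/2\ge s/2$, so $\norm{R(z+s)}\le2M/s$. By Lemma~\ref{lem:comp},
\[
\norm{Q_s(z)B}\le2^nb(z+s)\lesssim b(\lambda+s),\qquad
\norm{CQ_s(z)}\le2^nc(z+s)\lesssim c(\lambda+s).
\]
The case $s=r$ is~\eqref{eq:Q}. If $r\le s\le2r$, then $\abs{(z+s)-(\lambda+r)}\le3r/2$, and Lemma~\ref{lem:comp} gives $\norm{CQ_s(z)}\lesssim c(\lambda+r)$ and $\norm{R(z+s)x}\lesssim\norm{R(\lambda+r)x}$. Since $G_r(z)=n\int_r^{2r}Q_s(z)R(z+s)\,ds/s$, we obtain~\eqref{eq:G}.

By~\eqref{eq:F1}, $\norm{F_r(z)B}\lesssim\int_r^\infty b(\lambda+s)s^{-2}ds$. Lemma~\ref{lem:comp} also gives $c(\lambda+r)\lesssim c(\lambda+s)$ for all $s\ge r$, which bounds the first term in~\eqref{eq:F}. Finally, \eqref{eq:F2} implies
\[
\norm{CF_r(z)B}\lesssim\norm{CQ_r(z)}\norm{F_r(z)B}+\int_r^\infty\frac{p(\lambda+s)}{s^2}\,ds,
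\]
and the product on the right is controlled by~\eqref{eq:Q} and the bound just proved.
\end{proof}

We now choose the scale at which~\eqref{eq:split} will be used. Fix $\xi>0$ and a Dini function $\varphi$, and put
\[
r_j=2^j\xi,\qquad\eps_j=\frac{\varphi(2r_j)}{r_j}+2^{-j/2},\qquad j=0,1,2,\dots
\]
Since $\varphi(2r_j)/r_j\le4\int_{2r_j}^{4r_j}\varphi(s)s^{-2}ds$, we have
\begin{equation}\label{eq:eps}
\sum_{j\ge0}\eps_j\le8 .
\end{equation}
The sequence $\eps_jr_j$ increases to infinity. Let $J(\omega)$ be the smallest $j\ge0$ with $m_A(\omega)\le\eps_jr_j$. This is a Borel function of $\omega$.

\begin{lemma}\label{lem:stop}
Suppose that~\eqref{eq:cond} holds for a given $\omega\in\R$ and some $\delta>0$, and let $\lambda=\xi+i\omega$. If $j\ge J(\omega)$ and $\abs{z-\lambda}\le r_j/2$, then
\begin{equation}\label{eq:above}
p(\lambda+r_j)\le2\delta\eps_jr_j,\qquad
c(\lambda+r_j)\norm{F_{r_j}(z)B}+\norm{CF_{r_j}(z)B}\lesssim\delta .
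\end{equation}
Moreover, for $r=r_{J(\omega)}$,
\begin{equation}\label{eq:at}
\norm{CQ_r(\lambda)}\norm{R(\lambda)B}\lesssim\delta,\qquad\norm{CR(\lambda)B}\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
Write $J=J(\omega)$. Since $\xi+r_j\le2r_j$, condition~\eqref{eq:cond} gives
\[
p(\lambda+r_j)\le\delta(\eps_jr_j+m_A(\omega)),\qquad j\ge0.
\]
For $j\ge J$ this is at most $2\delta\eps_jr_j$. By Lemma~\ref{lem:comp} and~\eqref{eq:eps},
\[
\int_{r_j}^\infty\frac{p(\lambda+s)}{s^2}\,ds\lesssim\sum_{k\ge j}\frac{p(\lambda+r_k)}{r_k}\le16\delta,\qquad j\ge J,
\]
so~\eqref{eq:above} follows from~\eqref{eq:F}.

Let $r=r_J$. If $J=0$, then $p(\lambda+r)\le16\delta\xi$. If $J\ge1$, then Lemma~\ref{lem:comp} and the minimality of $J$ give $p(\lambda+r)\lesssim p(\lambda+r_{J-1})\le2\delta m_A(\omega)$. In both cases $p(\lambda+r)\norm{R(\lambda)}\lesssim\delta$ by~\eqref{eq:Rm}. Now~\eqref{eq:split}, \eqref{eq:Q} and~\eqref{eq:above} yield
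\begin{align*}
\norm{CQ_r(\lambda)}\norm{R(\lambda)B}&\lesssim c(\lambda+r)\norm{F_r(\lambda)B}+p(\lambda+r)\norm{R(\lambda)}\lesssim\delta,\\
\norm{CR(\lambda)B}&\le\norm{CF_r(\lambda)B}+\norm{CQ_r(\lambda)}\norm{R(\lambda)B}\lesssim\delta.\qedhere
\end{align*}
\end{proof}

Thus if~\eqref{eq:cond} holds for all $\omega$, and $\delta$ is small in terms of $M$ and $n$, then
\begin{equation}\label{eq:gain}
\norm{CR(\lambda)B}\le\tfrac12,\qquad\lambda\in\C^+ .
\end{equation}
Whenever~\eqref{eq:gain} holds, we have $\C^+\subset\rho(A+BC)$, and $S(\lambda):=R(\lambda,A+BC)$ is given by the Sherman--Morrison--Woodbury formula
\begin{equation}\label{eq:SMW}
S(\lambda)=R(\lambda)+R(\lambda)B(I-CR(\lambda)B)^{-1}CR(\lambda).
\end{equation}
In particular $S(\lambda)B=R(\lambda)B(I-CR(\lambda)B)^{-1}$, and so
\begin{equation}\label{eq:S}
S(\lambda)=R(\lambda)+S(\lambda)BCR(\lambda),\qquad\norm{S(\lambda)B}\le2\norm{R(\lambda)B}.
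\end{equation}

\section{Preservation of Strong Stability}\label{sec:stab}

In this section we prove Theorem~\ref{thm:main}. For $\xi>0$ and a Borel set $\Gamma\subset\R$ write
\[
\norm f_{\xi,\Gamma}=\Bigl(\xi\int_\Gamma\norm{f(\xi+i\omega)}^2d\omega\Bigr)^{1/2}.
\]
We need the criterion of~\cite{Gom,ShiFen} with an explicit bound, and we recall the standard argument.

\begin{lemma}\label{lem:GSF}
Assume~\eqref{eq:gain}. If $\norm{R(\cdot,A+BC)x}_{\xi,\R}$ and $\norm{R(\cdot,(A+BC)^*)x}_{\xi,\R}$ are at most $N\norm x$ for all $\xi>0$ and $x\in X$, then $\norm{T_{A+BC}(t)}\le e^2N^2/(2\pi)$ for $t>0$.
\end{lemma}

\begin{proof}
Write $T=T_{A+BC}$. By~\eqref{eq:SMW} the function $S$ is bounded on each half-plane $\re\lambda\ge\xi>0$. The Gearhart--Pr\"uss Theorem~\cite[Thm.~V.1.11]{EN} shows that the growth bound of $T$ is at most zero. Plancherel's Theorem with $\xi=1/t$ therefore gives
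\[
\frac1t\int_0^t\norm{T(s)x}^2ds\le\frac{e^2N^2}{2\pi}\norm x^2,
\]
and likewise for $T(s)^*$. Apply the Cauchy--Schwarz inequality to the identity
$\langle T(t)x,y\rangle=t^{-1}\int_0^t\langle T(s)x,T(t-s)^*y\rangle\,ds$.
\end{proof}

The next proposition is the central estimate of the paper. For Theorem~\ref{thm:main} we only need $\Gamma=\R$. Other sets $\Gamma$ are used in Section~\ref{sec:graph}.

\begin{proposition}\label{prop:key}
There is $\delta_1>0$, depending only on $M$ and $n$, with the following property. Assume~\eqref{eq:gain}, and let~\eqref{eq:cond} hold for all $\omega$ in a Borel set $\Gamma$, with a Dini function $\varphi$ and $\delta\le\delta_1$. If $\xi>0$ and $\norm{S(\cdot)x}_{\xi,\R\setminus\Gamma}\le K\norm x$ for all $x\in X$, then
\[
N:=\sup_{\norm x\le1}\norm{S(\cdot)x}_{\xi,\R}\lesssim1+K .
\]
\end{proposition}

\begin{proof}
We write $\lambda=\xi+i\omega$. By~\eqref{eq:S}, $\norm{S(\lambda)x}\le(1+2M\norm B\norm C/\xi)\norm{R(\lambda)x}$, so $N$ is finite. Let
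\[
\Gamma_j=\{\omega\in\Gamma: J(\omega)\le j\}.
\]
By~\eqref{eq:above} we can take $\delta_1\le1$ so small that $\norm{CF_{r_j}(z)B}\le1/2$ whenever $\omega\in\Gamma_j$ and $\abs{z-\lambda}\le r_j/2$. Fix $x$ with $\norm x\le1$.

\emph{Step 1: Decomposition.} The functions
\[
g_j(z)=(I-CF_{r_j}(z)B)^{-1}CG_{r_j}(z)x,\qquad h_j(z)=Q_{r_j}(z)Bg_j(z)
\]
are holomorphic on the open set where $\re z>-r_j$ and $\norm{CF_{r_j}(z)B}<1$. For $\omega\in\Gamma_j$ this set contains the disc $\abs{z-\lambda}\le r_j/2$. On that disc, \eqref{eq:Q}, \eqref{eq:G} and~\eqref{eq:above} give
\begin{equation}\label{eq:gh}
\norm{F_{r_j}(z)Bg_j(z)}\lesssim\delta\norm{R(\lambda+r_j)x},\qquad
\norm{h_j(z)}\lesssim\delta\eps_jr_j\norm{R(\lambda+r_j)x}.
\end{equation}
From~\eqref{eq:tele} we have
\[
(\lambda-A-BC)F_r(\lambda)B=B(I-CF_r(\lambda)B)-Q_r(\lambda)B.
\]
Take $r=r_j$, apply both sides to $g_j(\lambda)$, and multiply by $S(\lambda)$. This gives
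\begin{equation}\label{eq:piece}
S(\lambda)BCG_{r_j}(\lambda)x=F_{r_j}(\lambda)Bg_j(\lambda)+S(\lambda)h_j(\lambda),\qquad\omega\in\Gamma_j.
\end{equation}

Now let $\omega\in\Gamma$ and $r=r_{J(\omega)}$. Then $F_r(\lambda)=\sum_{j\ge J(\omega)}G_{r_j}(\lambda)$ in operator norm. By~\eqref{eq:S} and~\eqref{eq:split},
\[
S(\lambda)x=R(\lambda)x+S(\lambda)BCQ_r(\lambda)R(\lambda)x+\sum_{j\ge J(\omega)}S(\lambda)BCG_{r_j}(\lambda)x .
\]
Here $\norm{S(\lambda)BCQ_r(\lambda)}\lesssim\delta$ by~\eqref{eq:S} and~\eqref{eq:at}. Using~\eqref{eq:piece} and~\eqref{eq:gh} we obtain
\[
\norm{S(\lambda)x}\lesssim\norm{R(\lambda)x}+\sum_{j\ge J(\omega)}\bigl(\norm{R(\lambda+r_j)x}+\norm{S(\lambda)h_j(\lambda)}\bigr).
\]
By~\eqref{eq:basic}, $\norm{R(\cdot)x}_{\xi,\R}\lesssim1$ and $\norm{R(\cdot+r_j)x}_{\xi,\R}\lesssim2^{-j/2}$. Minkowski's inequality yields
\begin{equation}\label{eq:step1}
\norm{S(\cdot)x}_{\xi,\Gamma}\lesssim1+\sum_{j\ge0}\norm{Sh_j}_{\xi,\Gamma_j}.
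\end{equation}

\emph{Step 2: A single scale.} Fix $j$ and partition $\R$ into intervals of length $r_j/4$. For each interval $I$ that meets $\Gamma_j$, choose $\omega_I\in I\cap\Gamma_j$ and put
\[
\lambda_I=\xi+i\omega_I,\qquad H_I=\max_{\abs{z-\lambda_I}\le r_j/2}\norm{h_j(z)}.
\]
By Cauchy's estimates, $h_j(z)=\sum_{k\ge0}(z-\lambda_I)^kx_{I,k}$ with vectors $x_{I,k}\in X$ satisfying $\norm{x_{I,k}}\le(2/r_j)^kH_I$. For $\omega\in I$ we have $\abs{\lambda-\lambda_I}\le r_j/4$. The definition of $N$ therefore gives
\begin{equation}\label{eq:local}
\norm{Sh_j}_{\xi,I}\le\sum_{k\ge0}(r_j/4)^k\norm{S(\cdot)x_{I,k}}_{\xi,\R}\le2NH_I .
\end{equation}
By~\eqref{eq:gh} and Lemma~\ref{lem:comp}, for every $\omega\in I$,
\[
H_I\lesssim\delta\eps_jr_j\norm{R(\lambda_I+r_j)x}\lesssim\delta\eps_jr_j\norm{R(\xi+r_j+i\omega)x}.
\]
We square this, average over $I$, sum over the intervals, and use~\eqref{eq:basic}:
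\[
\sum_IH_I^2\lesssim\delta^2\eps_j^2r_j\int_\R\norm{R(\xi+r_j+i\omega)x}^2d\omega\lesssim\delta^2\eps_j^2 .
\]
The intervals are disjoint and cover $\Gamma_j$, so~\eqref{eq:local} implies $\norm{Sh_j}_{\xi,\Gamma_j}\lesssim\delta\eps_jN$.

\emph{Step 3: Absorption.} By~\eqref{eq:step1}, Step 2 and~\eqref{eq:eps}, there is $K_1$ depending only on $M$ and $n$ such that $\norm{S(\cdot)x}_{\xi,\Gamma}\le K_1(1+\delta N)$. Hence $N\le K+K_1+K_1\delta N$. Decrease $\delta_1$ so that $K_1\delta_1\le1/2$. Since $N$ is finite, $N\le2(K+K_1)$.
\end{proof}

All the conclusions of Theorem~\ref{thm:main} follow from uniform boundedness on a disc of perturbations.

\begin{lemma}\label{lem:close}
Suppose that $\norm{T_{A+zBC}(t)}\le M'$ for all $t\ge0$ and all complex $\abs z\le\varrho$, where $\varrho\ge12M'$. Then $\sup_{t\ge0}\norm{T_{A+BC}(t)-T_A(t)}\le2M'/\varrho$, and conclusions \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main} hold.
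\end{lemma}

\begin{proof}
The function $z\mapsto T_{A+zBC}(t)-T_A(t)$ is entire by the Dyson--Phillips series, and it vanishes at zero. The Schwarz Lemma gives the first claim. Let $A_1,A_2$ be the operators $A$ and $A+BC$ in either order. Then $\norm{T_{A_1}(t)-T_{A_2}(t)}\le1/6$ for all $t\geq 0$.

Suppose that $T_{A_1}(t)$ is strongly stable, and let $\ell=\limsup_{t\to\infty}\norm{T_{A_2}(t)x}<\infty$. For every $s\ge0$,
\[
\ell=\limsup_{t\to\infty}\norm{(T_{A_2}(t)-T_{A_1}(t))T_{A_2}(s)x}\le\tfrac16\norm{T_{A_2}(s)x}.
\]
Thus $\ell\le\ell/6$ and $\ell=0$. This proves (b).

Suppose that $i\omega\in\rho(A_1)$, and put $r=m_{A_1}(\omega)/4$. A Neumann series shows that $\norm{rR(r+i\omega,A_1)}\le1/3$. Taking Laplace transforms of the two semigroups, we see that $V=rR(r+i\omega,A_2)$ satisfies $\norm V\le1/3+1/6=1/2$. Therefore $i\omega-A_2=(I-V)(r+i\omega-A_2)$ is invertible, and
\[
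\norm{R(i\omega,A_2)}=r^{-1}\norm{V(I-V)^{-1}}\le r^{-1}=4\norm{R(i\omega,A_1)}.
\]
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:stop} there is $0<\delta_2\le\delta_1$, depending only on $M$ and $n$, such that~\eqref{eq:cond} for all $\omega$ with $\delta\le\delta_2$ implies~\eqref{eq:gain}. Proposition~\ref{prop:key} with $\Gamma=\R$ then gives $\norm{S(\cdot)x}_{\xi,\R}\lesssim\norm x$ for all $\xi>0$.

Replacing $(A,B,C)$ by $(A^*,C^*,B^*)$ changes $p(\lambda)$ to $p(\bar\lambda)$ and $m_A(\omega)$ to $m_A(-\omega)$. The hypothesis is thus preserved, and the same bound holds for the resolvent of $(A+BC)^*$. By Lemma~\ref{lem:GSF}, $\norm{T_{A+BC}(t)}\le M'$ with $M'$ depending only on $M$ and $n$.

This argument applies to $zB$ in place of $B$ whenever $\abs z\le\delta_2/\delta$. Lemma~\ref{lem:close} proves the theorem with $\delta_0=\delta_2/(12M')$ and $K_0=2M'/\delta_2$.
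\end{proof}

\section{Graph Norms and Preservation of Polynomial Stability}\label{sec:graph}

In this section we prove Theorem~\ref{thm:graph} and Corollary~\ref{cor:pol}. Let Assumption~\ref{ass} hold, let $M=\sup_t\norm{T_A(t)}$, and fix $n\ge\max\{\alpha,\alpha_\infty\}$. Put
\[
\kappa=\norm B_A\norm C_A,\qquad w(\omega)=(1+\abs\omega)^{-\alpha_\infty}.
\]
Part 1 of the assumption says that $\min\{d_E^\alpha,w\}\le M_Am_A$. Implicit constants may now also depend on $M_A$, on the exponents and, when $\alpha=1$, on $\nu(E)$.

If $-L$ generates a semigroup bounded by $M$, the moment inequality holds in the form
\begin{equation}\label{eq:moment}
\norm{L^\theta x}\le(1+2M)\norm x^{1-\theta}\norm{Lx}^\theta,\qquad x\in\Dom(L),\quad0\le\theta\le1 .
\end{equation}
For $0<\theta<1$ this follows by splitting Balakrishnan's integral~\cite[Sec.~3.1]{Haa}
\[
L^\theta x=\frac{\sin\pi\theta}\pi\int_0^\infty u^{\theta-1}(u+L)^{-1}Lx\,du
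\]
at $u=\norm{Lx}/\norm x$.

\begin{lemma}\label{lem:graph}
We have $\norm B\norm C\lesssim\kappa$ and $p\lesssim\kappa$ on $\C^+$. Moreover,
\[
p(r+i\omega)\lesssim\kappa\min\{r^\alpha+d_E(\omega)^\alpha,\,w(\omega)\},\qquad0<r\le1,\quad\omega\in\R.
\]
\end{lemma}

\begin{proof}
The first claims follow from $\norm{(1-A)^{-\theta}}\le M$ for $\theta\ge0$ and from~\eqref{eq:basic}. Let $\lambda=r+i\omega$ with $0<r\le1$.

If $E\ne\varnothing$, choose $s\in E$ nearest to $\omega$ and put $L=is-A$. Then
\begin{equation}\label{eq:LR}
LR(\lambda)=I+(is-\lambda)R(\lambda),
\end{equation}
so $\norm{rLR(\lambda)}\lesssim r+d_E(\omega)$. By~\eqref{eq:moment}, $\norm{rL^{\beta/n}R(\lambda)}\lesssim(r+d_E(\omega))^{\beta/n}$. Since
\[
r^nR(\lambda)^nB=\bigl(rL^{\beta/n}R(\lambda)\bigr)^nL^{-\beta}B,
\]
we obtain $b(\lambda)\lesssim(r+d_E(\omega))^\beta\norm B_A$.

Next let $L=1-A$ and $W=R(1+i\omega)$. The resolvent identity gives $\norm{L^{-1}W}\lesssim(1+\abs\omega)^{-1}$. For $0\le\theta\le1$ we have $L^{-\theta}W=L^{1-\theta}L^{-1}W$, so~\eqref{eq:moment} implies $\norm{L^{-\theta}W}\lesssim(1+\abs\omega)^{-\theta}$. By Lemma~\ref{lem:comp},
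\[
b(\lambda)\lesssim b(1+i\omega)=\norm{(L^{-\beta_\infty/n}W)^nL^{\beta_\infty}B}\lesssim(1+\abs\omega)^{-\beta_\infty}\norm B_A.
\]
The same arguments apply to $c(\lambda)=r^n\norm{R(\bar\lambda,A^*)^nC^*}$. Multiplying the corresponding bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We may assume that $0<\kappa\le1$.

\emph{Case 1: $\alpha>1$.} The function $\varphi(r)=(1-1/\alpha)\min\{1,r\}^\alpha$ is a Dini function. Since $\min\{r^\alpha+d_E^\alpha,w\}\le r^\alpha+M_Am_A$, Lemma~\ref{lem:graph} gives $p(r+i\omega)\lesssim\kappa(\varphi(r)+m_A(\omega))$ on $\C^+$. The claim follows from Theorem~\ref{thm:main}.

\emph{Case 2: $\alpha=1$ and $\nu(E)<\infty$.} Let $\Gamma=\{\omega:d_E(\omega)\ge w(\omega)\}$. On $\Gamma$ we have $w\le M_Am_A$. By Lemma~\ref{lem:graph}, condition~\eqref{eq:cond} holds on $\Gamma$ with $\delta\lesssim\kappa$ and with $\varphi$ the indicator function of $[1,\infty)$. Writing $\lambda=\xi+i\omega\in\C^+$, we get $\norm{CR(\lambda)B}\lesssim\kappa$ for $\omega\in\Gamma$ from Lemma~\ref{lem:stop}.

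Let $\omega\notin\Gamma$. Then $d_E(\omega)<1$ and $d_E(\omega)\le M_Am_A(\omega)$. Put $\tau=\xi+d_E(\omega)$ and $L=is-A$, where $s\in E$ is nearest to $\omega$. By~\eqref{eq:Rm} and~\eqref{eq:LR}, $\norm{R(\lambda)}\lesssim\tau^{-1}$ and $\norm{LR(\lambda)}\lesssim1$. Inequality~\eqref{eq:moment} for $L$ and $L^*$ gives
\[
\norm{R(\lambda)B}\lesssim\tau^{\beta-1}\norm B_A,\qquad\norm{CR(\lambda)}\lesssim\tau^{\gamma-1}\norm C_A.
\]
Since $\beta+\gamma=1$ and $(L^*)^\gamma=(L^\gamma)^*$, for $u,v\in Y$ we have
\[
\langle CR(\lambda)Bu,v\rangle=\langle LR(\lambda)L^{-\beta}Bu,(L^*)^{-\gamma}C^*v\rangle .
\]
Thus $\norm{CR(\lambda)B}\lesssim\kappa$ also for $\omega\notin\Gamma$, and~\eqref{eq:gain} holds if $\kappa$ is small. Formula~\eqref{eq:SMW} now shows that $\norm{S(\lambda)}\lesssim\tau^{-1}$. The identity $S(\lambda)=R(\lambda+1)+S(\lambda)(I+BC)R(\lambda+1)$ then gives
\[
\norm{S(\lambda)x}\lesssim\Bigl(1+\frac1{\xi+d_E(\omega)}\Bigr)\norm{R(\lambda+1)x},\qquad\omega\notin\Gamma .
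\]
Let $I$ be an interval of unit length. At most $3\nu(E)$ points of $E$ lie within distance one of $I$. This fact and Lemma~\ref{lem:comp}, respectively, imply
\[
\int_{I\setminus\Gamma}\frac{\xi\,d\omega}{(\xi+d_E(\omega))^2}\le6\nu(E),\qquad
\sup_{\omega\in I}\norm{R(\lambda+1)x}^2\lesssim\int_I\norm{R(\lambda+1)x}^2d\omega .
\]
Summing over a partition of $\R$ into such intervals and using~\eqref{eq:basic}, we obtain
\[
\norm{S(\cdot)x}_{\xi,\R\setminus\Gamma}^2\lesssim(\xi+1)\int_\R\norm{R(\xi+1+i\omega)x}^2d\omega\lesssim\norm x^2 .
\]
For small $\kappa$, Proposition~\ref{prop:key} yields $\norm{S(\cdot)x}_{\xi,\R}\lesssim\norm x$ for all $\xi>0$.

Strong stability was used only to ensure that $T_A(t)$ is bounded and that $is-A$ and its adjoint are injective. The same estimate therefore holds for $(A^*,C^*,B^*)$. By Lemma~\ref{lem:GSF} there are $\kappa_0,M'>0$, independent of $Y$, $B$ and $C$, such that $\norm{T_{A+BC}(t)}\le M'$ whenever $\kappa\le\kappa_0$. Apply this to $zB$, and use Lemma~\ref{lem:close} with $\varrho=\kappa_0/\kappa$.
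\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pol}]
By~\cite[Thm.~2.4]{BorTom}, a uniformly bounded semigroup on a Hilbert space with $i\R\subset\rho(A)$ is polynomially stable with exponent $a$ if and only if $\norm{R(i\omega,A)}=O(\abs\omega^a)$ as $\abs\omega\to\infty$. So part 1 of Assumption~\ref{ass} holds with $E=\varnothing$ and $\alpha_\infty=a$, and the exponents attached to $E$ play no role. Choose $\beta_\infty\in[0,\beta]$ and $\gamma_\infty\in[0,\gamma]$ with sum $a$. The operators $(1-A)^{\beta_\infty}(-A)^{-\beta}$ and $(1-A^*)^{\gamma_\infty}(-A^*)^{-\gamma}$ are bounded~\cite[Sec.~3.1]{Haa}. Hence $\norm B_A\norm C_A\le\delta_A$ for small $\delta$. By Theorem~\ref{thm:graph}, $T_{A+BC}(t)$ is uniformly bounded, $i\R\subset\rho(A+BC)$, and $\norm{R(i\omega,A+BC)}=O(\abs\omega^a)$. A second application of~\cite[Thm.~2.4]{BorTom} completes the proof.
\end{proof}

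\section{Optimality of the Conditions}\label{sec:opt}

We prove the three parts of Theorem~\ref{thm:opt} in turn.

\begin{proof}[Proof of Theorem~\ref{thm:opt}\textup{(i)}]
Let $\lambda\in\C^+$ and $H=CR(\lambda)B$. If $\norm{Hu}>\norm u/\eps$ for some $u$, there is a rank one operator $\Delta$ with $\norm\Delta<\eps$ and $\Delta Hu=u$. Then $R(\lambda)Bu\ne0$ is an eigenvector of $A+B\Delta C$ with eigenvalue $\lambda$, which is impossible. Hence $\norm H\le1/\eps$.

The closed ball $\norm\Delta\le\eps/2$ is the union of its closed subsets on which $\sup_t\norm{T_{A+B\Delta C}(t)}\le k$, for $k=1,2,\dots$. By Baire's Theorem one of these subsets contains a ball $\norm{\Delta-\Delta_0}\le\eta$ with $\eta>0$. Put $S_0=R(\lambda,A+B\Delta_0C)$. For $\norm\Delta\le1$, Cauchy's estimate for the derivative of $z\mapsto R(\lambda,A+B(\Delta_0+z\Delta)C)$ at zero gives $\norm{S_0B\Delta CS_0}\le k/(\eta\re\lambda)$. Taking the supremum over rank one operators $\Delta$, we get
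\[
\norm{S_0B}\norm{CS_0}\le\frac k{\eta\re\lambda}.
\]
Now $R(\lambda)B=S_0B(I-\Delta_0H)$ and $CR(\lambda)=(I-H\Delta_0)CS_0$, and $\norm{\Delta_0}\norm H\le1/2$. With $M=\sup_t\norm{T_A(t)}$ we conclude that
\[
p(\lambda)\le M^2(\re\lambda)^2\norm{R(\lambda)B}\norm{CR(\lambda)}\le\frac{9M^2k}{4\eta}\re\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}\textup{(ii)}]
Let $\mu$ be the measure on $(0,1]$ with $\mu((0,s])=\varphi(s)$. On $X=L^2(\mu)$ let $(Af)(s)=-sf(s)$. The semigroup is strongly stable by dominated convergence. Let $B$ map $u\in\C$ to the constant function $u$, and let $C=B^*$. Then
\[
p(r+i\omega)\le\int\frac{r^2\,d\mu(s)}{(r+s)^2}\le\varphi(r)+\sum_{k\ge0}4^{-k}\varphi(2^{k+1}r)\le K\varphi(r),
\]
because $\varphi(2^{k+1}r)\le2^{3(k+1)/2}\varphi(r)$. The function $CR(\lambda)B=\int(\lambda+s)^{-1}d\mu(s)$ is continuous for $\lambda>0$ and vanishes at infinity. As $\lambda\to0$ it tends to
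\[
\int\frac{d\mu(s)}s\ge\int_0^1\frac{\varphi(r)}{r^2}\,dr=\infty.
\]
So for each $\eps>0$ there is $\lambda>0$ with $\eps CR(\lambda)B=1$. The vector $R(\lambda)B1$ is then an eigenvector of $A+\eps BC$ with eigenvalue $\lambda$.
\end{proof}

The last part rests on the classical fact that triangular truncation of matrices is not bounded uniformly in the dimension~\cite{KwaPel}.

\begin{proof}[Proof of Theorem~\ref{thm:opt}\textup{(iii)}]
\emph{Step 1: Choice of frequencies.} Fix $N\ge2$ and put $q=2N^2$. We claim that every finite set $Z\subset\R$ with at least $2q^{k-1}$ elements contains distinct points $s_0,\dots,s_k$ with $\abs{s_{j+1}-s_0}\le N^{-2}\abs{s_j-s_0}$ for $1\le j<k$. This is trivial for $k=1$. For $k\ge2$, let $\ell$ be the diameter of $Z$ and cut its convex hull into $q$ intervals of equal length. One of them contains at least $2q^{k-2}$ points of $Z$, and by induction we find $s_0,s_2,\dots,s_k$ there. Let $s_1$ be a point of $Z$ farthest from $s_0$. Then $\abs{s_2-s_0}\le\ell/q$ and $\abs{s_1-s_0}\ge\ell/2$, which proves the claim.

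Since $\nu(E)=\infty$, intervals of length $1/N$ contain arbitrarily many points of $E$. Hence there are $s_0,\dots,s_N\in E$ for which $\sigma_k=s_k-s_0$ satisfy
\[
\abs{\sigma_1}\le1/N,\qquad0<\abs{\sigma_{k+1}}\le N^{-2}\abs{\sigma_k}\quad(1\le k<N).
\]
Put $a_j=N\abs{\sigma_j}\in(0,1]$, $D=\diag(a_1,\dots,a_N)$ and $\Sigma=\diag(\sigma_1,\dots,\sigma_N)$.

\emph{Step 2: Finite blocks.} Let $H$ be the $N\times N$ matrix with zero diagonal and with entries $h_{kj}=1/(\pi(k-j))$ for $k\ne j$. Hilbert's inequality gives $\norm H\le1$. Testing its lower triangular part $H_-$ on the constant vector, we find
\[
\norm{H_-}\ge\frac1{\pi N}\sum_{l=1}^{N-1}\frac{N-l}l\ge\frac{\log N-1}\pi .
\]
For $\eta\in(0,1]$, to be chosen, define
\[
A_N=is_0+\begin{pmatrix}-D&0\\0&i\Sigma-\eta\end{pmatrix},\qquad
C_N=\begin{pmatrix}0&0\\HD&0\end{pmatrix}.
\]
Then $\norm{C_N}\le1$, and for every $s\in\R$
\begin{equation}\label{eq:CN}
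\norm{C_N(is-A_N)^{-1}}=\norm{HD(i(s-s_0)+D)^{-1}}\le1 .
\end{equation}
The lower left block of $e^{t(A_N+zC_N)}$ is $ze^{is_0t}e^{it\Sigma}W(t,\eta)$, where
\[
W(t,\eta)=\int_0^te^{-\eta(t-u)}e^{-iu\Sigma}HDe^{-uD}du .
\]
As $t\to\infty$, the matrix $W(t,0)$ converges to the matrix $W$ with entries $h_{kj}a_j/(a_j+i\sigma_k)$. If $k>j$, then $\abs{\sigma_k}\le a_j/N$, and if $k<j$, then $\abs{\sigma_k}\ge Na_j$. Every entry of $W-H_-$ thus has modulus at most $1/N$, and $\norm{W-H_-}\le1$. Choose first $t_N$ large and then $\eta$ small, so that $\norm{W(t_N,\eta)-W}\le1$. For all $z\in\C$ we obtain
\begin{equation}\label{eq:large}
\norm{e^{t_N(A_N+zC_N)}}\ge\abs z\Bigl(\frac{\log N-1}\pi-2\Bigr).
\end{equation}

\emph{Step 3: Direct sum.} Let $A_1$ be a diagonal operator with eigenvalues $is-1/l$, where $l=1,2,\dots$ and $s$ runs through a countable dense subset of $E$. Let $C_1=0$, and put
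\[
A=\bigoplus_{N\ge1}A_N,\qquad C=\bigoplus_{N\ge1}C_N,\qquad B=I.
\]
The operator $A$ is diagonal, and its eigenvalues have negative real parts and imaginary parts in $E$. Hence $T_A(t)$ is strongly stable and $m_A\ge d_E$. The summand $A_1$ ensures that $\sigma(A)\cap i\R$ is all of $iE$. By~\eqref{eq:CN}, the operator $(-is-A^*)^{-1}C^*$ is everywhere defined and has norm at most one for each $s\in E$. Assumption~\ref{ass} therefore holds with the stated exponents. By~\eqref{eq:large}, $T_{A+zBC}(t)$ is unbounded for every $z\ne0$.
\end{proof}

\section{Perturbation of a Multiplication Semigroup}\label{sec:ex}

We apply Theorem~\ref{thm:main} in a situation where the resolvent need not satisfy any polynomial bound. Let $g:\R\to[0,1]$ be Lipschitz with constant at most one, and let
\[
\Omega=\{\mu\in\C:-2\le\re\mu\le-g(\im\mu)^2\}.
\]
On $X=L^2(\Omega)$, with area measure, let $(Af)(\mu)=\mu f(\mu)$. This operator generates a contraction semigroup, which is strongly stable by dominated convergence. We have $\sigma(A)=\Omega$, so $E$ is the zero set of $g$. Moreover $m_A(\omega)=\dist(i\omega,\Omega)$, and
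\[
g(\omega)^2/4\le m_A(\omega)\le g(\omega)^2 .
\]
For the lower bound, note that each $y\in\R$ satisfies $\abs{y-\omega}\ge g(\omega)/2$ or $g(y)\ge g(\omega)/2$. For example, given any nonempty closed set $E\subsetneq\R$ we may take $g=e^{-1/d_E}$. Then $\norm{R(i\omega,A)}\ge e^{2/d_E(\omega)}$.

Let $V$ be multiplication by $g(\im\mu)$, let $\beta,\gamma\ge0$ satisfy $\beta+\gamma=2$, and let $\Delta\in\Lin(X)$. Take $B=V^\beta\Delta$, $C=V^\gamma$ and $n=2$. For $\mu\in\Omega$, $y=\im\mu$ and $\theta=\max\{1,\abs{y-\omega}/r\}$ we have
\[
\frac r{\abs{r+i\omega-\mu}}\le\frac1\theta,\qquad g(y)\le\theta\min\{1,g(\omega)+r\}.
\]
It follows that
\[
p(r+i\omega)\le\norm\Delta\min\{1,g(\omega)+r\}^2\le8\norm\Delta\bigl(\tfrac12\min\{1,r\}^2+m_A(\omega)\bigr).
\]
Since $\frac12\min\{1,r\}^2$ is a Dini function, $A+V^\beta\Delta V^\gamma$ generates a strongly stable semigroup whenever $\norm\Delta\le\delta_0/8$. Here $\delta_0$ is the constant of Theorem~\ref{thm:main} for $M=1$ and $n=2$, so the bound does not depend on $g$, $\beta$ or $\gamma$.

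The exponent $2$ cannot be lowered if $g$ takes arbitrarily small positive values. Indeed, if $\beta+\gamma<2$ and $\Delta=\eps I$ with $\eps>0$, the perturbed spectrum contains the points $iy-g(y)^2+\eps g(y)^{\beta+\gamma}$, and some of these lie in $\C^+$.

\section{Conclusions}\label{sec:concl}

We have shown that strong stability on a Hilbert space is robust under the single condition~\eqref{eq:cond}, regardless of the rank of the perturbation and of the imaginary spectrum of the generator. In the graph norm theorems for strong and polynomial stability, no finite rank or Hilbert--Schmidt hypothesis is needed. The imaginary spectrum must be restricted only when $\alpha=1$, and $\nu(E)<\infty$ is then the exact condition for the theorem to hold for all splittings $\beta+\gamma=1$.

Two questions are not settled here. The counterexample for $\alpha=1$ has $\beta=0$, and larger sets $E$ may be admissible for a fixed splitting with $\beta,\gamma>0$. Also, Theorems~\ref{thm:main} and~\ref{thm:opt}(i) do not give an exact description of the pairs $(B,C)$ for which every small perturbation $B\Delta C$ preserves stability.

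\end{document}
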